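\documentclass[aps,12pt,secnumarabic,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\ri{{\rm i}}
\def\re{{\rm e}}
\def\ep{\epsilon}
\def\ns{{n\!\!\!/}}
\def\Ds{{\nabla\!\!\!\!/\,}}
\def\bJ{{\bf J}}
\def\bT{{\bf T}}
\def\bI{{\bf I}}
\def\bF{{\bf F}}

\begin{document}

\title{\Large Two-Loop Effective Potentials with Fermions and Gauge Fields in de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-loop effective potential in de Sitter space is derived for a general renormalisable theory of scalars, fermions and gauge fields, on any constant background that leaves the gauge group unbroken. The result is exact in all masses and in the Hubble rate. We show that the Yukawa diagram reduces to a single scalar sunset integral with complex masses, and that the gauge boson diagrams reduce to one-loop tadpoles, in any dimension. The divergences are removed by de Sitter invariant counterterms, and the known potentials are recovered in flat space. As an application, we obtain the two-loop Hubble-induced potential along supersymmetric flat directions in closed form.
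\end{abstract}

\maketitle

\section{Introduction}

During inflation, radiative corrections to a scalar potential depend on the Hubble rate $H$. This is particularly relevant along supersymmetric flat directions, where the flat-space corrections cancel. At one loop, the dependence on $H$ is known exactly from the work of Candelas and Raine~\cite{CR}. Their potentials were rederived for Yukawa theory by Miao and Woodard~\cite{MW} and by Garbrecht~\cite{G}. The latter paper recovers the Coleman-Weinberg limit, shows that the one-loop divergences can be subtracted invariantly, and finds that curvature lifts flat directions (see also~\cite{G2}). The one-loop potential of the Standard Model is given in~\cite{MNRS}.

At two loops, the flat-space potential of a general theory is known~\cite{FJJ,M}. In curved space, the divergences have been computed~\cite{Jack}, and logarithms linear in the curvature have been inferred from the renormalisation group~\cite{Od}. Exact de Sitter results are recent. The scalar sunset integral was evaluated by Cacciatori, Epstein and Moschella~\cite{CEM}. Its four-dimensional finite part was found by Lochab and Denef~\cite{LD} and by Bassett, Cacciatori and Moschella~\cite{BCM}, who obtain the renormalised potential of the scalar $O(N)$ model. For fields with spin, there are two-loop sphere free energies for massless gauge theories~\cite{GKT,DDS} and for graviton exchange~\cite{BCFKL}, and the local part of a two-loop effective action for Yukawa theory~\cite{BR}. To our knowledge, no exact two-loop potential with massive fermions, or with gauge bosons coupled to matter of arbitrary mass, has been given.

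We provide this potential here, for all backgrounds that do not give mass to a gauge boson. In section~\ref{sec:diag}, the diagrams are reduced to scalar integrals in arbitrary dimension. The counterterms are constructed in section~\ref{sec:ct}. The main result is Eqn.~(\ref{V2}) of section~\ref{sec:V}, where we also derive its expansion in the curvature. In section~\ref{sec:flat}, we extend the lifting of flat directions found in~\cite{G} to two loops.

\section{Propagators \& Vacuum Diagrams}
\label{sec:diag}

We work on Euclidean de Sitter space, the sphere $S^D$ with $D=4-2\ep$, and set $H=1$ until stated otherwise. The curvature scalar is $R=D(D-1)$. Real scalars $\phi_a$ and Majorana fermions $\psi_I$ are described by
\begin{equation}
{\cal L}=\tfrac14F_{\mu\nu}^2+\tfrac12(\nabla_\mu\phi_a)^2+V^{(0)}(\phi)
+\tfrac12\bar\psi_I\left[\delta_{IJ}\Ds+M^S_{IJ}(\phi)+\ri\gamma_5M^P_{IJ}(\phi)\right]\psi_J\,.
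\end{equation}
Here $\nabla$ is gauge covariant, $M^{S,P}$ are at most linear in $\phi$, and the quartic polynomial $V^{(0)}$ includes the curvature couplings, such as $\frac12\xi R\phi^2$. The one-particle irreducible potential is expanded as
\begin{equation}
V=V^{(0)}+\kappa V^{(1)}+\kappa^2V^{(2)},\qquad \kappa=1/(16\pi^2)\,.
\end{equation}

The constant background is assumed to be invariant under the gauge group. We choose a basis in which $\partial_a\partial_bV^{(0)}=x_a\delta_{ab}$, $M^S_{IJ}=m_I\delta_{IJ}$ and $M^P=0$ on this background, and we assume $x_a>0$. The third and fourth derivatives of $V^{(0)}$ are called $\lambda_{abc}$ and $\lambda_{abcd}$, and $y^{S,P}_{IJa}=\partial_aM^{S,P}_{IJ}$. The quadratic Casimir, including the squared gauge couplings, commutes with the mass matrices and has the eigenvalues $C_a$ and $C_I$.

Let $\theta$ be the geodesic distance, and let a prime on a function of $\theta$ denote $\partial_\theta$. We abbreviate
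\begin{equation}
s=\sin\theta,\quad c=\cos\theta,\quad u=\sin^2\tfrac\theta2,\quad \rho=\tfrac{D-1}2,\quad
\int f=\Omega\int_0^\pi\! d\theta\,s^{D-1}f\,,
\end{equation}
where $\Omega$ is the area of $S^{D-1}$. The integrals of this section converge for generic $0<D<2$, where they are evaluated before being continued in $D$. Bold symbols denote unrenormalised quantities. They carry a factor $16\pi^2\mu^{2\ep}$ for each loop, which we leave implicit in this section.

For the squared mass $x=\rho^2+\nu^2$, the scalar propagator solves $G''+2\rho(c/s)G'=xG$ and is given by
\begin{equation}
\label{G}
G_x=\frac{\Gamma(\rho+\ri\nu)\Gamma(\rho-\ri\nu)}{(4\pi)^{D/2}\Gamma(D/2)}\,
{}_2F_1\left(\rho+\ri\nu,\rho-\ri\nu;\tfrac D2;1-u\right).
\end{equation}
At short distance,
\begin{equation}
\label{short}
G_x=\frac{\theta^{2-D}}{(D-2)\Omega}\left[1+O(\theta^2)\right]+\bJ(x)\left[1+O(\theta^2)\right],
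\quad
\bJ(x)=\frac{\Gamma(1-\frac D2)}{(4\pi)^{D/2}}\prod_\pm\frac{\Gamma(\rho\pm\ri\nu)}{\Gamma(\frac12\pm\ri\nu)}\,.
\end{equation}
The scalar sunset integral is $\bI(x,y,z)=\int G_xG_yG_z$.

We first treat the Yukawa diagram. The inverse of $\Ds+m$ has the form $S=(\alpha+\beta\ns){\cal P}$, where $n_\mu=\nabla_\mu\theta$ and ${\cal P}$ is the spinor parallel propagator. The coefficients obey~\cite{Camp}
\begin{equation}
\label{Dirac}
\alpha'-\rho\tan\tfrac\theta2\,\alpha+m\beta=0\,,\qquad
\beta'+\rho\cot\tfrac\theta2\,\beta+m\alpha=0\,,
\end{equation}
with $\alpha(\pi)=0$ and with the singularity $\beta\simeq\theta^{1-D}/\Omega$. The function $\alpha$ is odd in $m$, and $\beta$ is even. Substituting $\alpha\pm\beta=\re^{\pm\ri\theta/2}(a\pm b)$ turns Eqns.~(\ref{Dirac}) into
\begin{equation}
a'+Ab=0\,,\qquad b'+2\rho\frac cs\,b+(A+2\ri\rho)a=0\,,\qquad A=m-\ri\frac{D-2}2\,.
\end{equation}
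This is the scalar wave equation in first-order form. Both boundary conditions are met by
\begin{equation}
\label{rot}
\alpha\pm\beta=\re^{\pm\ri\theta/2}\left(AG_{x_m}\mp G_{x_m}'\right),\qquad
x_m=A(A+2\ri\rho)=m^2+\ri m+\frac{D(D-2)}4\,.
\end{equation}
In particular, the fermion tadpole is
\begin{equation}
\label{T}
\bT(m)=\alpha(0)=A\,\bJ(x_m)=m\,\frac{\Gamma(1-\frac D2)}{(4\pi)^{D/2}}\prod_\pm\frac{\Gamma(\frac D2\pm\ri m)}{\Gamma(1\pm\ri m)}\,.
\end{equation}

Scalar functions of complex mass already appear in the spinor propagator of Ref.~\cite{CR}, and operators relating fermion and scalar bubbles are given in~\cite{AQYZ}. The advantage of the form~(\ref{rot}) is that the phases cancel in a closed loop. The reversed propagator is ${\cal P}^{-1}(\alpha-\beta\ns)$, so for two masses $m_1$, $m_2$,
\begin{equation}
K\equiv\tfrac12{\rm tr}\,S_1S_2=2(\alpha_1\alpha_2-\beta_1\beta_2)=2\left(A_1A_2G_1G_2-G_1'G_2'\right).
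\end{equation}
The labels $j=1,2$ refer to $x_j=x_{m_j}$. We now use $2G_1'G_2'=\Box(G_1G_2)-G_1\Box G_2-G_2\Box G_1$ and $(x-\Box)G_x=\delta$. With $\sigma=m_1+m_2$, this gives
\begin{equation}
\label{K}
K=(M_{12}^2-\Box)(G_1G_2)-(\bJ_1+\bJ_2)\delta\,,
\end{equation}
where
\begin{equation}
M_{12}^2=x_1+x_2+2A_1A_2=\sigma^2-\ri(D-3)\sigma+D-2\,.
\end{equation}
Closing the loop with a scalar of squared mass $z$, we find
\begin{equation}
\label{Fbare}
\bF(m_1,m_2;z)\equiv\int KG_z=(M_{12}^2-z)\,\bI(x_1,x_2,z)+\bJ_1\bJ_2-(\bJ_1+\bJ_2)\bJ_z\,.
\end{equation}
Two pseudoscalar vertices give the same function with $m_2\to-m_2$. The trace with a single $\gamma_5$ contains at most two further Dirac matrices and vanishes.

We next turn to the gauge bosons. An invariant bivector has a radial and a transverse component~\cite{AJ}, which for the massless propagator we call $\Delta_r$ and $\Delta_t$. By the Ward identity, the sum of the diagrams in which this propagator is attached to a matter loop is unchanged when we add $\nabla_\mu\nabla_{\nu'}\omega(\theta)$. The components of this term are $-\omega''$ and $-\omega'/s$. The choice $\omega'=s\Delta_t$ therefore leaves only a radial component,
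\begin{equation}
\chi=\Delta_r-(s\Delta_t)'\,.
\end{equation}

To determine $\chi$, take polar coordinates about the source, and let $Y$ be the $l=1$ harmonic on $S^{D-1}$ selected by the index at the source. The propagator is then the one-form $\Delta_rY\,d\theta+s\Delta_t\,dY$, and its field strength is $-\chi\,d\theta\wedge dY$. In a covariant gauge, the divergence of this field strength is a gradient away from the source. Hence
\begin{equation}
\left[s^{3-D}(s^{D-3}\chi)'\right]'=(D-1)\chi/s^2\,.
\end{equation}
The solution that is regular at the antipode and has the flat-space singularity $\theta^{2-D}/\Omega$ is
\begin{equation}
\label{chi}
\chi=-sG_V'=(D-2)(c\,G_V-\bJ_V)\,,\qquad G_V=G_{x=D-2}\,,\qquad \bJ_V=\bJ(D-2)\,.
\end{equation}
The second equality is a first integral of the wave equation, with the constant fixed at $\theta=0$. It implies
\begin{equation}
\label{GV}
(s^{D-2}G_V)'=(D-2)\bJ_Vs^{D-3}\,,\qquad G_V(\pi)=-\bJ_V\,.
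\end{equation}

For $D<2$, $\chi$ vanishes at coincidence, so the seagull diagram and all contact terms drop out. Only the radial part of the current correlator is needed. For a Dirac fermion and for a complex scalar of unit charge, the two-loop potentials are
\begin{equation}
{\bf f}_F=-2\int p\,\chi\,,\quad p=\alpha^2-\beta^2\,,\qquad\quad
{\bf f}_S=-\int\Pi\,\chi\,,\quad \Pi=G'^2-GG''\,.
\end{equation}
Both integrands are total derivatives up to one-loop terms. A similar use of radial currents is made for the scalar sunset in~\cite{BCM}.

For the fermion, put $q=\alpha^2+\beta^2$. Eqns.~(\ref{Dirac}) give
\begin{equation}
p'=2\rho\frac{q-cp}s\,,\quad q'=2\rho\frac{p-cq}s-4m\alpha\beta\,,\quad(\alpha\beta)'=-2\rho\frac cs\alpha\beta-mq\,.
\end{equation}
Define $w=m^2+(D-2)^2/4$, $k=4w/(D-1)$ and
\begin{equation}
\Phi_F=ks^2p-(D-2)(p+cq)+4ms\alpha\beta\,.
\end{equation}
By differentiation, $\Phi_F'=(3-D)k\,sc\,p$ and $[s^{D-2}(q+cp)]'=s^{D-3}(ks^2p-\Phi_F)$. Together with Eqns.~(\ref{chi}) and~(\ref{GV}), it follows that
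\begin{equation}
\label{XiF}
\Xi_F=s^{D-2}\left[\Phi_FG_V+(D-2)\bJ_V(q+cp)\right],\qquad
\Xi_F'=k\,s^{D-1}p\left[\frac{3-D}{D-2}\chi+\bJ_V\right].
\end{equation}

For the scalar, the wave equation gives $\Pi'=-2\rho(c\Pi/s+GG'/s^2)$. Therefore $\Phi_S=s^2\Pi+\rho G^2$ obeys $\Phi_S'=(3-D)sc\,\Pi$. It also gives
\begin{equation}
\left[s^{D-1}GG'+\rho s^{D-2}cG^2\right]'=s^{D-1}(\Pi+2\nu^2G^2)+\rho(D-2)s^{D-3}G^2\,,
\end{equation}
and consequently
\begin{equation}
\label{XiS}
\Xi_S=s^{D-2}\left[\Phi_SG_V-\bJ_V(sGG'+\rho cG^2)\right],\qquad
\Xi_S'=s^{D-1}\left[\frac{3-D}{D-2}\Pi\chi-2\nu^2\bJ_VG^2\right].
\end{equation}

It remains to evaluate the boundary values. At the antipode, the brackets in $\Xi_F$ and $\Xi_S$ are $O(s^2)$ by Eqn.~(\ref{GV}), so there is no contribution. At the origin, we insert Eqn.~(\ref{short}) and
\begin{equation}
\alpha\simeq\bT+\frac{m\,\theta^{2-D}}{(D-2)\Omega}\,,\qquad \beta\simeq\frac{\theta^{1-D}}\Omega-\frac{m\bT}D\theta\,.
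\end{equation}
The terms without a factor $1/\Omega$ cancel up to $O(\theta^D)$, and those with two or three such factors are $O(\theta^{2-D})$. The terms with one factor leave
\begin{equation}
\Omega\,\Xi_F(0)=-2\bT(\bT-2m\bJ_V)\,,\qquad
\Omega\,\Xi_S(0)=\frac{\rho\bJ^2}{D-2}-(D-2)\bJ\bJ_V\,.
\end{equation}
We integrate Eqns.~(\ref{XiF}) and~(\ref{XiS}), using $\int p=-\partial_m\bT$ and $\int G^2=-\partial_x\bJ$, and obtain
\begin{align}
\label{fFbare}
{\bf f}_F&=\frac{D-2}{D-3}\left[\frac{(D-1)\bT(\bT-2m\bJ_V)}{w}+2\bJ_V\partial_m\bT\right],\\
\label{fSbare}
{\bf f}_S&=-\frac1{D-3}\left[\frac{D-1}2\bJ^2+(D-2)\bJ_V\left(2\nu^2\partial_x\bJ-(D-2)\bJ\right)\right].
\end{align}
In flat space $\bJ_V=0$, and these expressions reduce to the familiar squares of tadpoles~\cite{Dunne}.

\section{Self-Energies \& Counterterms}
\label{sec:ct}

We use the $\overline{\rm MS}$ scheme with $Q^2=4\pi\re^{-\gamma_{\rm E}}\mu^2$. A counterterm is a pure pole times a covariant operator, so it must contain the $D$-dimensional curvature $R=12-14\ep+4\ep^2$. It is useful to define
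\begin{equation}
\bar x=x-\tfrac16R\,,\qquad d=\tfrac14D(D-2)-\tfrac16R=\tfrac13\ep(\ep-2)\,.
\end{equation}
Then $\bJ=\hat J-\bar x/\ep$, where $\hat J$ is regular at $\ep=0$ and tends to
\begin{equation}
\label{J}
J(x)=(x-2)\left[\psi(\tfrac32+\ri\nu)+\psi(\tfrac32-\ri\nu)-1-\log Q^2\right]-\tfrac23\,.
\end{equation}
Likewise, $\bT=mw\,{\bf t}$ with ${\bf t}=-1/\ep+\ell+O(\ep)$. Adding $m(m^2+R/12)/\ep$ gives the renormalised tadpole
\begin{equation}
\label{ell}
T(m)=m(m^2+1)\ell+\tfrac56m\,,\qquad \ell(m)=2\,{\rm Re}\,\psi(1+\ri m)-1-\log Q^2\,.
\end{equation}
The one-loop potential of Ref.~\cite{CR} is determined by $\partial V^{(1)}/\partial x_a=\frac12J(x_a)$ and $\partial V^{(1)}/\partial m_I=-2T(m_I)$.

The kernel~(\ref{K}) is the one-loop scalar self-energy for arbitrary fermion masses, up to the couplings, and it is manifestly invariant. The product $G_1G_2$ has the pole $\delta/\ep$. With $\tau=m_1^2+m_2^2$, the pole of $K$ is therefore
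\begin{equation}
\label{Kpole}
\frac1\ep\left(-\Box+\tfrac16R+\sigma^2+\tau\right)\delta\,,
\end{equation}
in which the imaginary terms have cancelled. The fermion self-energy $S_2G_z$ has the flat-space pole $(m_2-\frac12\Ds)\delta/\ep$, since no curvature term has the required dimension.

As a check, we compute the zero mode of $K$. We have $\int G_1G_2=(\bJ_2-\bJ_1)/(x_1-x_2)$, as well as $x_1-x_2=(m_1-m_2)(\sigma+\ri)$ and $M_{12}^2=(A_1+A_2)(\sigma+\ri)$. Hence
\begin{equation}
\int K=-2\,\frac{\bT(m_1)-\bT(m_2)}{m_1-m_2}\,.
\end{equation}
After subtraction of~(\ref{Kpole}), the same relation holds with $T$ in place of $\bT$. For $m_1=m_2$, the self-energy thus reproduces the second derivative of the one-loop potential. This includes the terms $\propto\log m$, which could not be recovered from the truncated self-energy of Ref.~\cite{G}.

The finite part of the scalar sunset is available in other forms~\cite{LD,BCM}. We derive one that is suited to our scheme and to complex masses. Let $N=(4\pi\mu^2)^\ep\Gamma(1-\ep)$, so that $\log N=\ep\Lambda+\pi^2\ep^2/12+\dots$ with $\Lambda=\log Q^2+2\gamma_{\rm E}$. Writing $g_i=16\pi^2\mu^{2\ep}G_{x_i}$, we have
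\begin{equation}
\bI=\int_0^1\! du\,\frac{[u(1-u)]^{1-\ep}}{(1-\ep)N}\,g_1g_2g_3\,,\qquad
g_i=Nu^{\ep-1}\left[1+\frac{\bar x_i-d}\ep u+\dots\right]+\bJ_i\left[1+\dots\right],
\end{equation}
where the second formula is the connection formula for Eqn.~(\ref{G}). With $\bar X=\sum_i\bar x_i$, the part of the integrand that is not integrable at $\ep=0$ is
\begin{equation}
\label{sub}
\frac1{1-\ep}\left\{N^2u^{2\ep-2}+N^2\left(\frac{\bar X-3d}\ep-1+\ep\right)u^{2\ep-1}+Nu^{\ep-1}\sum_i\bJ_i\right\}.
\end{equation}
The remainder is holomorphic in $\ep$, and it is $O(u^{-2|\ep|})$ on a small circle around $\ep=0$. By the maximum principle, this bound also holds inside the circle, so we may set $\ep=0$ under the integral. Integrating~(\ref{sub}) explicitly and subtracting the subdivergences, we find
\begin{equation}
\label{Ipole}
\bI-\frac1\ep\sum_i\bJ_i=\frac{1-\ep}{2\ep^2}\bar X+\frac R{24\ep}+\hat I\,.
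\end{equation}
Here $\hat I$ is regular at $\ep=0$, where it takes the value
\begin{align}
\label{I}
I(x_1,x_2,x_3)={}&\int_0^1\!du\left\{u(1-u)g_1g_2g_3-\frac1{u^2}-\frac{\bar X(\log u+\Lambda)+\sum_iJ(x_i)+1}u\right\}\nonumber\\
&+(\Lambda+1)\sum_iJ(x_i)+\frac{\Lambda^2-1}2\bar X+\Lambda+\frac1{12}\,.
\end{align}
The integral converges, and the $g_i$ in it are those of $D=4$.

We can now renormalise the Yukawa diagram. The counterterms for its three self-energy subdiagrams lead to
\begin{equation}
\label{RF}
\bF_{\rm sub}=\bF-\frac1\ep\left[(m_1+2m_2)\bT_1+(m_2+2m_1)\bT_2+(\sigma^2+\tau-\bar z)\bJ_z\right].
\end{equation}
These are not the subtractions one would apply to the scalar integrals in Eqn.~(\ref{Fbare}) one by one. The difference is finite, because with $Z=M_{12}^2-z$,
\begin{equation}
Z-\bar x_2+\bar z=A_1(m_1+2m_2+\ri\ep)\,,\qquad
Z+\bar x_1+\bar x_2=\sigma^2+\tau-\bar z+\ep(2\ri\sigma-1)\,.
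\end{equation}
We use these identities, Eqn.~(\ref{Ipole}) and $\bJ=\hat J-\bar x/\ep$ to rewrite Eqn.~(\ref{RF}) as
\begin{equation}
\label{RF2}
\bF_{\rm sub}=Z\hat I+\hat J_1\hat J_2-(\hat J_1+\hat J_2)\hat J_z+\ri A_1\hat J_1+\ri A_2\hat J_2+(2\ri\sigma-1)\hat J_z+P\,.
\end{equation}
All poles are contained in the polynomial
\begin{align}
P={}&Z\left[\frac{1-\ep}{2\ep^2}(\bar x_1+\bar x_2+\bar z)+\frac R{24\ep}\right]-\frac{\bar x_1\bar x_2-(\bar x_1+\bar x_2)\bar z}{\ep^2}\nonumber\\
&-\frac{\ri A_1\bar x_1+\ri A_2\bar x_2+(2\ri\sigma-1)\bar z}\ep\,.
\end{align}
To expand it, we insert
\begin{equation}
\bar x_j=m_j^2+\ri m_j+d\,,\quad A_j=m_j-\ri(1-\ep)\,,\quad
Z=\sigma^2-\bar z+(1-2\ep)\left(\tfrac13\ep-\ri\sigma\right),
\end{equation}
and use $1=\frac R{12}(1+\frac76\ep+\frac{37}{36}\ep^2+\dots)$ in the terms quadratic in the masses. The outcome is
\begin{align}
\label{Ppole}
P={}&\frac{1-\ep}{2\ep^2}(\sigma^2-\bar z)(\tau+\bar z)-\frac{m_1^2m_2^2-\tau\bar z}{\ep^2}+\frac{2-\ep}{48\ep^2}R\,(\tau+4m_1m_2)+P_0+O(\ep)\,,\\
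\label{P0}
P_0={}&-\ri\sigma\left(\tau+\bar z-\tfrac1{12}\right)+\tfrac98\tau+m_1m_2-\tfrac14\bar z+\tfrac56\,.
\end{align}
All poles that are odd in $H$ have cancelled. Those that remain are real polynomials in the masses and in $R$, and they are removed by covariant local counterterms.

In the gauge diagrams, field renormalisations drop out. What is left are the standard one-loop counterterms $\delta m=-3\kappa Cm/\ep$ and $\delta x=-3\kappa C\bar x/\ep$, which add $12m\bT/\ep$ to ${\bf f}_F$ and $-3\bar x\bJ/\ep$ to ${\bf f}_S$. With $\bT=mw{\bf t}$, Eqn.~(\ref{fFbare}) gives
\begin{align}
{\bf f}_F+\frac{12m\bT}\ep={}&m^2w\left[-\frac6{\ep^2}+\frac2\ep+6\ell^2-4\ell+8\right]\nonumber\\
&+\frac{4(1-\ep)}{1-2\ep}\bJ_V\left[\left(2\ep m^2+(1-\ep)^2\right){\bf t}+mw\,\partial_m{\bf t}\right]+O(\ep)\,.
\end{align}
Here $\bJ_V=-1+O(\ep)$ and $w=m^2+\frac R{12}(1-\frac56\ep-\frac{11}{36}\ep^2+\dots)$. Eqn.~(\ref{fSbare}) is expanded in the same way, noting that $\nu^2-\bar x$ does not depend on the mass. The poles of the two subtracted diagrams are, respectively,
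\begin{equation}
\label{gpoles}
-m^4\frac{6-2\ep}{\ep^2}-\frac{Rm^2}{12}\,\frac{6-7\ep}{\ep^2}+\frac4\ep\,,\qquad\quad
\bar x^2\,\frac{3-4\ep}{2\ep^2}+\frac1\ep\,,
\end{equation}
and they are again local.

The mass-independent poles provide a check. The one-loop free energy of a Maxwell field on the sphere contains the term $-\frac12\log e_0^2$~\cite{GKT}. The bare charge is $e_0^2=e^2(1+b\kappa e^2/\ep)$, with $b=\frac43$ for a Dirac fermion and $b=\frac13$ for a complex scalar. After division by the volume $8\pi^2/3$, this contributes $-3b\kappa^2e^2/\ep$ to the potential, which cancels the last terms in~(\ref{gpoles}).

\section{Effective Potentials}
\label{sec:V}

We now sum the diagrams. Those with only gauge bosons and ghosts do not depend on the background. A real scalar counts as half a complex one, and a Majorana fermion as half a Dirac fermion. This applies to chiral theories as well: gauge invariance of the mass matrix makes the gauge couplings of massive fermions vector-like, and for massless fermions chirality does not affect these diagrams. Up to a field-independent multiple of $H^4$, the renormalised potential is
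\begin{align}
\label{V2}
V^{(2)}={}&\frac18\sum_{ab}\lambda_{aabb}J(x_a)J(x_b)-\frac1{12}\sum_{abc}\lambda_{abc}^2I(x_a,x_b,x_c)\nonumber\\
&+\frac12\sum_{IJa}\left[(y^S_{IJa})^2F(m_I,m_J;x_a)+(y^P_{IJa})^2F(m_I,-m_J;x_a)\right]\nonumber\\
&+\frac12\sum_IC_If_F(m_I)+\frac12\sum_aC_af_S(x_a)\,.
\end{align}
The first line is the scalar contribution, which for the $O(N)$ model was obtained in~\cite{BCM}. The functions in the other two lines are
\begin{align}
\label{F}
F(m_1,m_2;z)={}&(\sigma^2-\ri\sigma-\bar z)\,I(x_1,x_2,z)+J(x_1)J(x_2)-(1-2\ri\sigma)J(z)\nonumber\\
&+\sum_{j=1,2}\left[1+\ri m_j-J(z)\right]J(x_j)+P_0\,,\\
\label{fF}
f_F(m)={}&m^2(m^2+1)(6\ell^2-4\ell+8)+\tfrac{49}6m^2-4\ell-4m(m^2+1)\partial_m\ell\,,\\
\label{fS}
f_S(x)={}&-\tfrac32J^2+4\bar xJ-4\bar x^2+(4\bar x-1)\partial_xJ-4J-4\bar x\,.
\end{align}
Here $x_j=m_j^2+\ri m_j+2$ and $\bar z=z-2$, while $J$, $\ell$, $I$ and $P_0$ are given in Eqns.~(\ref{J}), (\ref{ell}), (\ref{I}) and~(\ref{P0}). The function $F$ is real, because the original diagram and its counterterms are. Eqn.~(\ref{V2}) covers the Higgs potential of the Standard Model when the electroweak gauge couplings are neglected. Its QCD part is $4\kappa^2g_3^2f_F(m_t)$.

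We now restore $H$ and expand for large masses. Let $L_x=\log(x/Q^2)$ and $J_0(x)=x(L_x-1)$, and let $I_0(x,y,z)$ be the flat-space function of Refs.~\cite{FJJ,M}. It is defined by Eqn.~(\ref{Ipole}) with $R=0$, and we denote its derivatives by $I_x$, $I_{xy}$, {\it etc.} The DeWitt-Schwinger expansion~\cite{DW} reads
\begin{equation}
G_x=\left(\frac{Hr}{\sin Hr}\right)^{\rho}G^0_{\bar x}(r)+O(H^4)\,,
\end{equation}
where $r=\theta/H$ and $G^0$ is the flat propagator. It yields $J(x)=J_0(\bar x)+O(H^4)$. Including the measure, the sunset integrand acquires the factor $1+(D-1)H^2r^2/12$.

From the proper time representation, we have $r^2G^0_x=4(x\partial_x^2+\ep\partial_x)G^0_x$. This operator annihilates the flat tadpole $\propto x^{1-\ep}$. By Eqn.~(\ref{Ipole}), the insertion of $r^2$ into the flat sunset therefore gives $4xI_{xx}+2/\ep-2$. Being symmetric in the masses, this also shows that $xI_{xx}=yI_{yy}=zI_{zz}$. Subtracting $R/(24\ep)$, we obtain
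\begin{equation}
\label{Iexp}
I(x,y,z)=I_0(\bar x,\bar y,\bar z)+H^2I_1+O(H^4)\,,\qquad I_1=xI_{xx}-\tfrac14\,.
\end{equation}

We insert this into Eqn.~(\ref{F}) and expand in $\bar x_j=m_j^2+\ri Hm_j$. The odd orders in $H$ are imaginary and must vanish. With all functions evaluated at $x=m_1^2$, $y=m_2^2$ and $\bar z$, we find $F=F_0+H^2F_1+O(H^4)$, where
\begin{align}
\label{F0}
F_0={}&(\sigma^2-\bar z)I_0+J_0(x)J_0(y)-\left[J_0(x)+J_0(y)\right]J_0(\bar z)\,,\\
\label{F1}
F_1={}&\sigma(m_1I_x+m_2I_y)-m_1m_2\left[(\sigma^2-\bar z)I_{xy}+L_xL_y-\tfrac12\right]\nonumber\\
&-\tfrac12\left[J_0(x)+J_0(y)\right]-\tfrac18(x+y)\,.
\end{align}
For the gauge functions, with $L=\log(m^2/Q^2)$ and $\ell=L-1+H^2/(6m^2)+\dots$, we get
\begin{align}
\label{fexp}
f_F&=m^4(6L^2-16L+18)+H^2m^2\left(6L^2-14L+\tfrac{31}2\right)+O(H^4)\,,\\
f_S&=\bar x^2\left(-\tfrac32L_{\bar x}^2+7L_{\bar x}-\tfrac{19}2\right)+O(H^4)\,.
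\end{align}
At $H=0$, these expressions agree with Refs.~\cite{FJJ,M}. In particular, $F_0=f_{FFS}+m_1m_2f_{\overline{FF}S}$ in the notation of~\cite{M}.

Suppose now that a line is light, $x_l=O(H^2)$, while at least one other line is heavy. The integral is still dominated by short distances, where Eqn.~(\ref{short}) applies. To order $H^2$, the singular series in that equation has the same form for light and for heavy lines. Only the tadpole $J(x_l)=O(H^2)$ fails to follow the large-mass expansion. It enters $I(x,y,x_l)$ with the coefficient
\begin{equation}
\label{B}
B(x,y)=\frac{J_0(y)-J_0(x)}{x-y}\,.
\end{equation}
The above expansions thus remain valid for a light line in any combination in which the coefficient of its tadpole vanishes. This is always the case for a massless fermion, since its coefficient in $F$ is $(x-\bar z)B(x,\bar z)+J_0(x)-J_0(\bar z)=0$.

The reality of $F$ tests the imaginary terms of Eqns.~(\ref{F}) and~(\ref{P0}). Take $H=1$, $m_2=0$ and $z=2$, so that both light tadpoles equal $-\frac23$. Eqns.~(\ref{Iexp}) and~(\ref{B}) give
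\begin{equation}
I(x_1,2,2)\simeq\bar x_1\left(-\tfrac12L_{\bar x_1}^2+2L_{\bar x_1}-\tfrac52-\tfrac{\pi^2}6\right)+\tfrac13L_{\bar x_1}-\tfrac7{12}\,.
\end{equation}
Upon insertion into Eqn.~(\ref{F}), the imaginary part indeed cancels at the orders $m_1^3$ and $m_1$.

\section{Flat Directions}
\label{sec:flat}

Consider a Wess-Zumino model in which all scalars have the curvature coupling $\xi>0$, and define $\eta=(\xi-\frac16)R$. At a point $\varphi$ on a flat direction, the superpotential of the fluctuations can be written as $\frac12m_i\Phi_i^2+\frac16Y_{ijk}\Phi_i\Phi_j\Phi_k$, and the scalars have $\bar x_i=m_i^2+\eta$. Eqn.~(\ref{V2}) then takes the form
\begin{equation}
\label{WZ}
V^{(2)}=\frac12\sum_{ijk}|Y_{ijk}|^2\left[\frac12\sum_\pm F(m_i,\pm m_j;x_k)+J(x_i)J(x_j)-m_k^2I(x_i,x_j,x_k)\right],
\end{equation}
which is exact in $H$.

We expand this for large $\varphi$, where each $m_i$ is either zero or much larger than $H$. Diagrams with only light lines are $O(H^4)$. Suppose that a light scalar is accompanied by lines of squared masses $x$ and $y$. Its tadpole has the coefficient $(x+y)B-J_0(x)-J_0(y)$ in the first term of~(\ref{WZ}), $J_0(x)+J_0(y)$ in the second and $-(x+y)B$ in the third. These add up to zero, so Eqns.~(\ref{Iexp})--(\ref{F1}) may be used throughout.

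The bracket in~(\ref{WZ}) may be symmetrised in $(x,y,z)=(m_i^2,m_j^2,m_k^2)$. Dimensional analysis and $\partial I_0/\partial\log Q^2=\sum[J_0(x)-x]$ imply
\begin{align}
\label{E}
E\equiv xI_x+yI_y+zI_z&=I_0-\sum\left[J_0(x)-x\right],\\
2(xyI_{xy}+yzI_{yz}+zxI_{zx})&=-\sum J_0(x)-(x+y+z)\left(I_1+\tfrac14\right),
\end{align}
where the sums run over the three arguments. The term of order $H^0$ vanishes upon symmetrisation, as supersymmetry requires. The coefficient of $\eta$ becomes $-I_0-\frac23E$. The remaining coefficient of $H^2$ is
\begin{equation}
-2xyI_{xy}+xI_x+yI_y-\tfrac12\left[J_0(x)+J_0(y)\right]-\tfrac18(x+y)-zI_1\,,
\end{equation}
which symmetrises to $\frac23E$. We arrive at
\begin{equation}
\label{lift}
V=\xi R|\varphi|^2+\kappa(\eta-H^2)\sum_iJ_0(m_i^2)
+\kappa^2\sum_{ijk}|Y_{ijk}|^2\left[\frac{H^2-\eta}3E-\frac\eta2I_0\right]+O(H^4)\,.
\end{equation}
This may be compared with the flat-space effective K\"ahler potential~\cite{GN,M2}, whose one- and two-loop terms are $\sum_im_i^2[1-\frac12\log(m_i^2/Q^2)]$ and $\frac16\sum|Y_{ijk}|^2I_0$. For $\eta=0$, the loop corrections in Eqn.~(\ref{lift}) equal $\frac R6\sum_im_i^2\,\partial/\partial m_i^2$ applied to these terms.

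As an example, take the superpotential $hS\Phi\bar\Phi$, which couples the inflaton $S$ to the waterfall fields in hybrid inflation, and let $m=h|S|$. Since $I_0(m^2,m^2,0)=-m^2(L^2-4L+5)$, we have $E=-m^2(L-1)^2$, and
\begin{align}
\label{hybrid}
V={}&\xi R|S|^2+2\kappa(\eta-H^2)m^2(L-1)\nonumber\\
&+\kappa^2h^2m^2\left[2(\eta-H^2)(L-1)^2+3\eta(L^2-4L+5)\right]+O(H^4)\,.
\end{align}
This is independent of $Q$ through two loops under the known running of the model~\cite{MV2}, with $\eta$ running as a universal soft mass:
\begin{equation}
\frac{d\log|S|^2}{d\log Q^2}=-\gamma\,,\quad
\frac{d\log h^2}{d\log Q^2}=3\gamma\,,\quad
\frac{d\log\eta}{d\log Q^2}=3h^2\frac{\partial\gamma}{\partial h^2}\,,\quad
\gamma=\kappa h^2-2\kappa^2h^4\,.
\end{equation}
The terms of order $H^2$ have a smooth limit for minimal coupling, $\eta\to-2H^2$, although the remainder contains a zero-mode contribution $\propto H^4/\xi$. In this limit they are
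\begin{equation}
V=-\frac3{8\pi^2}H^2m^2\left[L-1+\frac{h^2}{8\pi^2}\left(L^2-3L+3\right)\right].
\end{equation}
The one-loop logarithm is the one found in Ref.~\cite{G}, and the last term is its two-loop correction.

Finally, let $\Phi$ and $\bar\Phi$ carry the charges $\pm e$ under a supersymmetric $U(1)$. With $x=m^2+\xi R$, the gauge boson, the $D$-term and the gaugino add
\begin{equation}
e^2\left[f_F(m)+2f_S(x)+J(x)^2+4F(m,0;x)\right]
\end{equation}
to $V^{(2)}$. In the $\overline{\rm MS}$ scheme, supersymmetry requires the fermion mass to be $m(1+\kappa e^2)$~\cite{MV}, which adds $-4e^2mT(m)$. The terms of order $m^4$ cancel in the sum, which is a further check of Eqns.~(\ref{F})--(\ref{fS}). What remains is the contribution
\begin{equation}
\kappa^2e^2m^2\left[(4L^2-16L+15)H^2-4\eta(L-1)^2\right]
\end{equation}
to Eqn.~(\ref{hybrid}).

\section{Conclusions}

We have extended the one-loop de Sitter potentials of Refs.~\cite{CR,G} to two loops, and the scalar two-loop potential of Ref.~\cite{BCM} to general Yukawa interactions and unbroken gauge groups. Fermions require no new integral, since Eqn.~(\ref{Fbare}) expresses their contribution through the scalar sunset at complex masses. The gauge contributions~(\ref{fF}) and~(\ref{fS}) involve only the digamma function and its derivative. All divergences are cancelled by covariant counterterms. For flat directions, Eqn.~(\ref{lift}) gives the two-loop Hubble-induced potential including its non-logarithmic part.

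Two limitations should be noted. We have not treated backgrounds that break the gauge symmetry, so the electroweak corrections to the Higgs potential and the gauge corrections along charged flat directions remain open. Moreover, the loop expansion is reliable only as long as the $x_a$ exceed their radiative corrections, and for lighter scalars the zero mode on the sphere has to be resummed.

\end{document}
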